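\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cj}{\mathcal{C}}

\begin{document}

\title{Higher order uniformity of Kloosterman sums over primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L05, 11L20; Secondary 11B30, 11P32}
\keywords{Bilinear forms, Gowers norm, Kloosterman sum, linear equations in primes}

\begin{abstract}
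For $q$ prime and $q^{3/4+\varepsilon}\le X\le q^{1/\varepsilon}$, we save a power of $q$ in every Gowers norm of the function $p\mapsto \Kl_2(p;q)$ supported on the primes $p\le X$. The same holds for symmetric powers and for hyper-Kloosterman sums. It follows that Kloosterman angles are independent and Sato--Tate distributed along the prime values of any linear system of finite complexity. The main step is a sharp moment bound for the Gowers norms of Kloosterman sums along very short arithmetic progressions. The proof of uniformity uses neither nilsequences nor the inverse theorem.
\end{abstract}

\maketitle

\section{Introduction}

Kloosterman sums to a large prime modulus are expected to behave like independent random variables, even when their arguments are restricted to primes. For $q$ prime, $r\ge 2$ and $n\in\Z$, write
\[
\Kl_r(n;q)=q^{-\frac{r-1}{2}}\sum_{v_1,\ldots,v_{r-1}\in\F_q^{\times}}
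e\Big(\frac{v_1+\cdots+v_{r-1}+n\,\overline{v_1\cdots v_{r-1}}}{q}\Big).
\]
By Weil's bound, $\Kl_2(n;q)=2\cos\theta_q(n)$ with $\theta_q(n)\in[0,\pi]$. Katz \cite{K} proved that as $q\to\infty$ these angles equidistribute for the Sato--Tate measure $d\mu_{ST}=\frac2\pi\sin^2\theta\,d\theta$. The corresponding harmonics are
\[
\sym_\nu(n;q)=\frac{\sin\big((\nu+1)\theta_q(n)\big)}{\sin\theta_q(n)}.
\]
We call $K$ a \emph{Kloosterman weight} if $K(n)=\Kl_r(cn;q)$ with $r\ge2$, or $K(n)=\sym_\nu(cn;q)$ with $\nu\ge1$, where $q\nmid c$. The basic estimate over primes is a special case of a theorem of Fouvry, Kowalski and Michel.

\begin{theorem}\cite[Theorem~1.5]{FKM2}\label{known}
For every Kloosterman weight $K$ and all $X\ge2$ and $\varepsilon>0$,
\[
\sum_{p\le X}K(p)\ll X\Big(1+\frac qX\Big)^{\frac1{12}}q^{-\frac1{48}+\varepsilon}.
\]
\end{theorem}

Thus the angle at a single prime $p\le X$ equidistributes once $X$ exceeds $q^{3/4}$ by a power of $q$. The saving for $\Kl_2$ was improved in \cite{BFKMM}. Korolev and Shparlinski \cite{KS} obtained a logarithmic saving for M\"obius sums from length $q^{1/2+\varepsilon}$.

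The next question is whether the angles at several linearly related primes, such as the terms of an arithmetic progression, are independent. Without the primality condition such questions are treated in \cite{FMRS,FKM1,FKM3}. Without the angles, the patterns are counted by the theorem of Green, Tao and Ziegler \cite{GT2,GT3,GTZ}. That theorem has been extended to Chebotarev and Artin primes \cite{FKT}, and to Piatetski-Shapiro primes \cite{SS}. To our knowledge the question for Kloosterman angles was open already for four-term progressions of primes below $q$. We answer it for all systems of finite complexity, starting from the same length as Theorem~\ref{known}.

Let $\Cj$ denote complex conjugation. For finitely supported $f:\Z\to\mathbb{C}$ put
\[
\|f\|_{U^s}^{2^s}=\sum_{x\in\Z}\sum_{h\in\Z^s}\prod_{\omega\in\{0,1\}^s}\Cj^{|\omega|}f(x+\omega\cdot h),
\]
and for arbitrary $f$ put $\|f\|_{U^s[X]}=X^{-(s+1)/2^s}\|f\mathbf 1_{[1,X]}\|_{U^s}$.

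\begin{theorem}\label{main}
Let $s\ge2$ and $0<\varepsilon\le\frac14$, and let $K$ be a Kloosterman weight modulo $q$. Let $f$ be the indicator function of the primes, the von Mangoldt function $\Lambda$, or the M\"obius function $\mu$. If
\begin{equation}\label{range}
q^{\frac34+\varepsilon}\le X\le q^{\frac1\varepsilon},
\end{equation}
then
\[
\|fK\|_{U^s[X]}\ll q^{-\varepsilon^2/(20\cdot4^s)}.
\]
The implied constant depends only on $s$, $\varepsilon$, and $r$ or $\nu$.
\end{theorem}

For the application, let $L_1,\ldots,L_t:\Z^d\to\Z$ be affine-linear forms. Assume that their linear parts are fixed, non-zero and pairwise non-proportional, and that their constant terms are $O(X)$. Given a convex set $\Omega\subset[-X,X]^d$, let $\mathcal P$ be the set of $\mathbf n\in\Omega\cap\Z^d$ for which every $L_i(\mathbf n)$ is prime. The theorem of Green, Tao and Ziegler states that
\begin{equation}\label{GTZ}
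\#\mathcal P=\frac{\beta_\infty\prod_p\beta_p}{\log^tX}+o\Big(\frac{X^d}{\log^tX}\Big).
\end{equation}
Here $\beta_\infty$ is the volume of the part of $\Omega$ on which all the $L_i$ are positive,
\[
\beta_p=p^{-d}(1-1/p)^{-t}\,\#\{\mathbf n\bmod p:\ p\nmid L_1(\mathbf n)\cdots L_t(\mathbf n)\},
\]
and $\prod_p\beta_p\ll1$.

\begin{theorem}\label{linear}
Suppose that \eqref{range} holds. There is $\delta=\delta(\varepsilon,d,t)>0$ such that for fixed integers $\nu_1,\ldots,\nu_t\ge0$, not all zero,
\begin{equation}\label{weyl}
\sum_{\mathbf n\in\mathcal P}\prod_{i=1}^t\sym_{\nu_i}(L_i(\mathbf n);q)\ll X^dq^{-\delta}.
\end{equation}
For fixed intervals $I_1,\ldots,I_t\subset[0,\pi]$ we have, as $q\to\infty$,
\begin{equation}\label{count}
\#\{\mathbf n\in\mathcal P:\ \theta_q(L_i(\mathbf n))\in I_i\text{ for all }i\}
=\frac{\beta_\infty\prod_p\beta_p}{\log^tX}\prod_{i=1}^t\mu_{ST}(I_i)+o\Big(\frac{X^d}{\log^tX}\Big).
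\end{equation}
\end{theorem}

The following comments describe the scope of these results.
\begin{itemize}
\item Fix any sequence of $t$ signs. For every large prime $q$ there is a $t$-term progression of primes below $q^{3/4+\varepsilon}$ along which $\Kl_2(p;q)$ has exactly these signs.

\item Theorem~\ref{main} implies that, uniformly over $Q\in\R[T]$ of degree less than $s$,
\begin{equation}\label{poly}
\sum_{p\le X}K(p)e(Q(p))\ll Xq^{-\varepsilon^2/(20\cdot4^s)}.
\end{equation}
For linear $Q$ and $X\le q$ a power saving follows from \cite{FKM2} by partial summation, since $K(n)e(hn/q)$ is again a trace function. This reduction fails in degree two, where the leading coefficient matters at the scale $X^{-2}$, far below $1/q$.

\item We do not lower the exponent $\frac34$, and the saving is not optimised. We also do not track the dependence on $\nu$, so the error term in \eqref{count} is only qualitative.
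\end{itemize}

A power of the Gowers norm of a function is its correlation with a dual function $\D$. Heath-Brown's identity therefore leads to bilinear forms with kernel $K(mn)\D(mn)$. We show that $\D$ can be removed from a sum along any arithmetic progression, at the cost of a Gowers norm along that progression. This is a variant of Green and Tao's bound for products of dual functions \cite[\S6]{GT1}. Dual norms of nilsequences play a related role in \cite{SS}. Section~\ref{products} records the estimate for complete sums that we need, and Section~\ref{dual} treats dual functions.

The difficult case is a Type~I sum whose smooth variable is shorter than $q^{1/2}$. The automorphic estimate used for this case in \cite{FKM2} concerns trace functions and does not allow the factor $\D$. We use instead the shift $n\mapsto n+ab$ of Vinogradov and Karatsuba, as in \cite{FI,FM,KMS}. The new estimate is Proposition~\ref{moment}. It shows that $K$ is Gowers uniform along all but about $q$ of the $q^2$ progressions modulo $q$, even when their length is a tiny power of $q$. Its proof adapts Xu's method of stratifying sums by their moments \cite{X}, which Fouvry, Kowalski, Michel and Sawin \cite{FKMS} applied to bilinear forms. This occupies Sections~\ref{strat} and~\ref{short}.

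The bilinear estimates are proved in Section~\ref{bilin} and combined in Section~\ref{dualmain}. Theorems~\ref{main} and~\ref{linear} are deduced in Section~\ref{final}.

\begin{remark}
We may assume throughout that $q$ is large. Implied constants may depend on $s,\varepsilon,r,\nu$ and on fixed auxiliary parameters. They never depend on $q$, $c$, $X$, the dual function, or the finite field $k$ below.
\end{remark}

\section{Sums of products}\label{products}

We need Kloosterman weights over all finite extensions $k$ of $\F_q$. Put $\psi_k(z)=e(\mathrm{Tr}_{k/\F_q}(z)/q)$ and
\[
\kappa_k(z)=\big({-|k|^{-\frac12}}\big)^{r-1}\sum_{v_1,\ldots,v_{r-1}\in k^\times}
\psi_k\Big(v_1+\cdots+v_{r-1}+\frac z{v_1\cdots v_{r-1}}\Big).
\]
Define $K_k=P(\kappa_k)$. For the weight $\Kl_r$ we take $P(T)=T$. For the weight $\sym_\nu$ we take $r=2$ and the polynomial $P\in\Z[T]$ with $P(2\cos\theta)=\sin((\nu+1)\theta)/\sin\theta$. Then
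\begin{equation}\label{basic}
K(n)=\pm K_{\F_q}(cn),\qquad K_k\ll1,\qquad \overline{K_k(z)}=K_k((-1)^rz),
\end{equation}
where the sign is independent of $n$. The next lemma is a standard consequence of the work of Deligne and Katz.

\begin{lemma}\label{indep}
Let $\gamma_1,\ldots,\gamma_n$ be invertible affine maps of $k$, with $\gamma_1\ne\pm\gamma_j$ for all $j\ge2$. Then for every $h\in k$,
\[
\sum_{z\in k}K_k(\gamma_1z)\cdots K_k(\gamma_nz)\psi_k(hz)\ll_n|k|^{\frac12}.
\]
The same holds if some of the factors are conjugated.
\end{lemma}

\begin{proof}
On $k^\times$, the function $\kappa_k$ is the trace function of the Kloosterman sheaf $\mathcal K$. This sheaf is pure of weight $0$, tame at $0$, and has Swan conductor $1$ at infinity. Its geometric monodromy group $G$ is $\mathrm{Sp}_r$ for even $r$ and $\mathrm{SL}_r$ for odd $r$ \cite{K}. For odd $r$, its pullback by $z\mapsto-z$ is its dual.

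Choose representatives of the distinct maps $\gamma_j$, up to sign if $r$ is odd, with $\gamma_1$ first. By \cite[Example~2.3(1) and Lemma~2.4]{FKM3}, the direct sum of the corresponding pullbacks of $\mathcal K$ has geometric monodromy group $G\times\cdots\times G$. Away from the zeros of the $\gamma_j$, the function $\prod_jK_k(\gamma_jz)$ is the trace function of a sheaf that is geometrically a representation of this group. By hypothesis, the first factor $G$ acts through copies of an irreducible representation of dimension at least two.

Hence this sheaf has no geometric constituent of rank one, and $H^2_c$ vanishes after any Artin--Schreier twist. The rank, the number of singularities and the Swan conductors are bounded. The estimate now follows from the Euler--Poincar\'e formula and Deligne's theorem \cite{D}. The last assertion follows from \eqref{basic}.
\end{proof}

When $k=\F_q$, completion gives for every interval $I$ of length at most $B$ the bound
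\begin{equation}\label{PV}
\sum_{z\in I}K_{\F_q}(\gamma_1z)\cdots K_{\F_q}(\gamma_nz)\ll\Big(1+\frac Bq\Big)q^{\frac12}\log q.
\end{equation}

\section{Dual functions}\label{dual}

Fix $s\ge2$ and $X\ge1$. A \emph{dual function} is a function of the form
\begin{equation}\label{defD}
\D(x)=X^{-s}\sum_{h\in\Z^s}\prod_{\omega\in\{0,1\}^s\setminus\{0\}}\Cj^{|\omega|}F(x+\omega\cdot h),
\end{equation}
where $F$ is supported on $[1,X]$ and $|F|\le1$. Then $|\D|\le1$, the conjugate $\overline\D$ is again a dual function, and
\begin{equation}\label{duality}
\|F\|_{U^s[X]}^{2^s}=\frac1X\sum_xF(x)\D(x).
\end{equation}

\begin{lemma}\label{restrict}
Let $J\in\{0,1,2\}$ and let $\D_1,\ldots,\D_J$ be dual functions. Let $B\ge1$ and $x_j,y_j$ be integers with $|y_j|B\ll X$. Then for every $g:\Z\to\mathbb{C}$,
\[
\sum_{b=1}^Bg(b)\prod_{j=1}^J\D_j(x_j+y_jb)\ll B\,\|g\|_{U^s[B]}.
\]
\end{lemma}

\begin{proof}
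We may suppose that $g$ is supported on $[1,B]$. Let $\D_j$ come from $F_j$. Given $u\in\Z^s$, replace $h$ by $h_j+y_ju$ in \eqref{defD}. This gives
\begin{equation}\label{shiftD}
\prod_j\D_j(x_j+y_jb)=X^{-sJ}\sum_{\mathbf h\in(\Z^s)^J}\prod_{\omega\ne0}G_{\mathbf h,\omega}(b+\omega\cdot u),
\end{equation}
where
\[
G_{\mathbf h,\omega}(z)=\prod_j\Cj^{|\omega|}F_j(x_j+\omega\cdot h_j+y_jz).
\]
For $1\le b\le B$, average \eqref{shiftD} over the $B^s$ vectors $u$ with $1\le b+u_i\le B$ for all $i$. These vectors satisfy $|b+\omega\cdot u|\le sB$ for every $\omega$. Let $G'_{\mathbf h,\omega}$ be the restriction of $G_{\mathbf h,\omega}$ to $[1,B]$ if $|\omega|=1$, and to $[-sB,sB]$ otherwise. The sum in the lemma equals
\[
X^{-sJ}B^{-s}\sum_{\mathbf h}\ \sum_{b\in\Z}\sum_{u\in\Z^s}g(b)\prod_{\omega\ne0}G'_{\mathbf h,\omega}(b+\omega\cdot u).
\]
The factors with $|\omega|=1$ confine each coordinate of $h_j$ to an interval of length at most $X+|y_j|B$. So only $O(X^{sJ})$ tuples $\mathbf h$ contribute. For each of them, the Gowers--Cauchy--Schwarz inequality bounds the sum over $b$ and $u$ by
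\[
\|g\|_{U^s}\prod_{\omega\ne0}\|G'_{\mathbf h,\omega}\|_{U^s}\ll B^{s+1}\|g\|_{U^s[B]}.\qedhere
\]
\end{proof}

\section{Stratification}\label{strat}

The following form of Xu's argument \cite{X} is tailored to families of point counts. Let $\pi_i:V_i\to\A^d_\Z$ be finitely many affine morphisms of finite type, and let $\lambda_i,e_i\in\Z$. For a finite field $k$ and $\mathbf b\in k^d$, set
\begin{equation}\label{family}
\Sigma_k(\mathbf b)=\sum_i\lambda_i|k|^{e_i/2}\,\#\pi_i^{-1}(\mathbf b)(k).
\end{equation}

\begin{lemma}\label{strata}
For every large prime $q$, there is a partition of $\A^d_{\F_q}$ into $O(1)$ smooth connected locally closed subvarieties $Z$, whose closures have degree $O(1)$, with the following property. For each $Z$, either $\Sigma_k$ vanishes on $Z(k)$ for all $k$, or there is an integer $w=w(Z)$ such that
\begin{equation}\label{upper}
\Sigma_{\F_q}(\mathbf b)\ll q^{w/2}\qquad\text{for all }\mathbf b\in Z(\F_q),
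\end{equation}
and
\begin{equation}\label{lower}
\limsup_{[k:\F_q]\to\infty}|k|^{-\dim Z-w}\sum_{\mathbf b\in Z(k)}|\Sigma_k(\mathbf b)|^2>0.
\end{equation}
The implied constants depend only on the data in \eqref{family}.
\end{lemma}

\begin{proof}
The sheaves $R^j\pi_{i!}\overline{\mathbb Q}_2$ on $\A^d_{\Z[1/2]}$ are constructible, and their formation commutes with base change. After inverting finitely many primes, we may therefore partition affine space into finitely many strata, smooth over the base, on which all these sheaves are lisse. Let $Z$ run over the connected components of their reductions modulo $q$. The strata are defined by fixed polynomials, so B\'ezout's theorem bounds the number and the degrees of these components.

Fix $Z$ and an isomorphism $\overline{\mathbb Q}_2\simeq\mathbb{C}$. By the trace formula, $\Sigma_k$ is on $Z$ the trace function of a virtual lisse sheaf. After cancellation we may write this as $\sum_{\mathcal G}n_{\mathcal G}[\mathcal G]$, with pairwise non-isomorphic irreducible $\mathcal G$ and non-zero integers $n_{\mathcal G}$. We have $\sum|n_{\mathcal G}|\operatorname{rank}\mathcal G\ll1$. By \cite[Th\'eor\`emes~3.3.1 and~3.4.1]{D}, each $\mathcal G$ is pure of integral weight. If the sum is empty, then $\Sigma_k$ vanishes on $Z(k)$. Otherwise let $w$ be the largest weight that occurs. This gives \eqref{upper}.

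Let $m=[k:\F_q]$. By the trace formula and Deligne's bound, the expression in \eqref{lower} is
\begin{equation}\label{top}
\sum_{\mathcal G,\mathcal G'\text{ of weight }w}n_{\mathcal G}n_{\mathcal G'}
\operatorname{tr}\Big(\mathrm{Fr}^m\,\Big|\,H_c^{2\dim Z}\big(Z_{\overline\F_q},\mathcal G\otimes(\mathcal G')^{\vee}\big)(\dim Z)\Big)+o(1)
\end{equation}
as $m\to\infty$. All the Frobenius eigenvalues here have modulus one. By Poincar\'e duality, the eigenvalue $1$ occurs exactly when $\mathrm{Hom}_Z(\mathcal G,\mathcal G')\ne0$, that is, when $\mathcal G=\mathcal G'$. The Ces\`aro mean of \eqref{top} over $m$ therefore tends to a limit which is at least $1$. This proves \eqref{lower}.
\end{proof}

\section{Gowers norms along short progressions}\label{short}

We now combine Sections~\ref{products} and~\ref{strat}. For $x,y\in\F_q$, write $K_{x,y}(b)=K(x+yb)$.

\begin{prop}\label{moment}
Let $l\ge1$ and $B$ be integers with $q^{1/(2l)}\le B\le q$. Then
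\begin{equation}\label{momentbd}
\sum_{x,y\in\F_q}\|K_{x,y}\|_{U^s[B]}^{2^{s+2}l}\ll_l q.
\end{equation}
\end{prop}

The terms with $y=0$ alone contribute $\gg q$, so the bound is sharp.

\begin{proof}
By \eqref{basic} and a change of variables, we may take $K=K_{\F_q}$. Put $d=4l(s+1)$, and write $\mathbf b\in k^d$ as $(b_i,u_i)_{i\le4l}$ with $b_i\in k$ and $u_i\in k^s$. Define
\begin{equation}\label{defSigma}
\Sigma_k(\mathbf b)=\sum_{x,y\in k}\ \prod_{i=1}^{4l}\prod_{\omega\in\{0,1\}^s}\Cj^{|\omega|}K_k\big(x+y(b_i+\omega\cdot u_i)\big).
\end{equation}
On expanding the norms, we see that the left side of \eqref{momentbd} is at most
\begin{equation}\label{expand}
B^{-d}\sum_{\mathbf b\in[-B,B]^d\cap\Z^d}|\Sigma_{\F_q}(\mathbf b)|.
\end{equation}

\subsection{Reduction to point counts}
We check that $\Sigma_k$ has the shape \eqref{family}. By \eqref{basic}, it is a fixed integral linear combination of sums
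\begin{equation}\label{monomial}
\sum_{x,y\in k}\prod_{j=1}^n\kappa_k\big(\sigma_j(x+yz_j)\big),
\end{equation}
where $\sigma_j=\pm1$ and the $z_j$ are integral linear forms in $\mathbf b$. For $n=0$ this equals $|k|^2$.

For $n\ge1$, open the Kloosterman sums, using variables $v_{j,i}\in k^\times$, and put $\rho_j=v_{j,1}\cdots v_{j,r-1}$. Summation over $x$ and $y$ imposes the conditions
\begin{equation}\label{equations}
\sum_j\frac{\sigma_j}{\rho_j}=\sum_j\frac{\sigma_jz_j}{\rho_j}=0.
\end{equation}
These are preserved when all the $v_{j,i}$ are multiplied by an element of $k^\times$. The sum of $\psi_k(\sum v_{j,i})$ over an orbit is $|k|-1$ if $\sum v_{j,i}=0$, and is $-1$ otherwise.

Let $V_{\mathbf b}$ be defined by \eqref{equations} and $v_{1,1}=1$. Let $V'_{\mathbf b}\subset V_{\mathbf b}$ be defined by $\sum v_{j,i}=0$. Then \eqref{monomial} equals
\[
\big({-|k|^{-\frac12}}\big)^{n(r-1)}|k|^2\big(|k|\,\#V'_{\mathbf b}(k)-\#V_{\mathbf b}(k)\big).
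\]
Both families are defined over $\Z$, so Lemma~\ref{strata} applies.

\subsection{A complete moment}
We claim that
\begin{equation}\label{complete}
\sum_{\mathbf b\in k^d}|\Sigma_k(\mathbf b)|^{2l}\ll|k|^{d+2l}.
\end{equation}
The terms with $y=0$ contribute $O(|k|)$ to \eqref{defSigma}, so they may be omitted. The other pairs $(x,y)$ correspond to the invertible affine maps $\gamma(z)=x+yz$. After expanding the power and changing the order of summation, we must bound
\begin{equation}\label{swap}
\sum_{\gamma_1,\ldots,\gamma_{2l}}\Bigg(\sum_{u\in k^s}\sum_{b\in k}\prod_{j=1}^{2l}\prod_{\omega\in\{0,1\}^s}\Cj^{j+|\omega|}K_k\big(\gamma_j(b+\omega\cdot u)\big)\Bigg)^{4l}.
\end{equation}

There are $O(|k|^{2l})$ tuples in which each $\gamma_j$ agrees up to sign with another member of the tuple. Estimated trivially, they contribute $O(|k|^{d+2l})$.

Any other tuple has a member, say $\gamma_1$, which differs from $\pm\gamma_j$ for all $j\ne1$. For $\omega\ne0$ and any $j$, an identity of maps $\gamma_1(z)=\pm\gamma_j(z+\omega\cdot u)$ allows at most two values of $\omega\cdot u$. So Lemma~\ref{indep} applies to the sum over $b$ for all but $O(|k|^{s-1})$ vectors $u$. The bracket in \eqref{swap} is then $O(|k|^{s+1/2})$. These tuples contribute
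\[
\ll|k|^{4l}\,|k|^{4l(s+\frac12)}=|k|^{d+2l},
\]
which proves \eqref{complete}.

\subsection{Summing over the strata}
Let $Z$ be a stratum from Lemma~\ref{strata} on which the $\Sigma_k$ do not all vanish, and let $w=w(Z)$. By H\"older's inequality and \eqref{complete},
\[
\sum_{\mathbf b\in Z(k)}|\Sigma_k(\mathbf b)|^2\ll|k|^{(1-\frac1l)\dim Z+\frac dl+2}.
\]
Comparison with \eqref{lower} gives
\begin{equation}\label{codim}
\dim Z\le d-l(w-2).
\end{equation}

For any $S\subset\F_q$, the variety $Z$ has $O(|S|^{\dim Z})$ points in $S^d$. This follows from B\'ezout's theorem by induction on the dimension, slicing each component along a non-constant coordinate. Since $B\le q$, the interval $[-B,B]$ meets each residue class at most three times. By \eqref{upper}, the contribution of $Z$ to \eqref{expand} is therefore
\[
\ll B^{\dim Z-d}q^{w/2}.
\]
This is at most $q$ if $w\le2$. If $w>2$, then by \eqref{codim} it is at most $q(q^{1/2}B^{-l})^{w-2}\le q$. There are $O(1)$ strata, so the proposition follows.
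\end{proof}

\section{Bilinear forms with Kloosterman sums and dual weights}\label{bilin}

In this section $\D$ is any dual function. We begin with the Type~I estimate.

\begin{prop}\label{typeI}
Let $l\ge1$ be an integer and let $\eta>0$. Let $M,N\ge1$ satisfy $MN\ll X$, and for each $m\le M$ let $I_m\subset[1,N]$ be an interval. Then
\begin{equation}\label{typeIbd}
\sum_{m\le M}\Big|\sum_{n\in I_m}K(mn)\D(mn)\Big|
\ll_{l,\eta}X^\eta MN\Big(\frac{q^{1+1/l}}{MN^2}+\frac{q^{1/l}}N+\frac1q\Big)^{1/(2^{s+2}l)}.
\end{equation}
\end{prop}

\begin{proof}
Put $B=\lceil q^{1/(2l)}\rceil$. The bound is trivial if $N<B^2$, so we may assume that
\[
A:=\lfloor N/B^2\rfloor\asymp Nq^{-1/l}.
\]
The multiples $m$ of $q$ contribute $O(MN/q)$. For $1\le a\le A$ and $1\le b\le B$, replacing $n$ by $n+ab$ in the summand changes the inner sum by $O(N/B)$. Both errors are admissible. After averaging over $a$ and $b$, it remains to bound
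\[
\frac1{AB}\sum_{\substack{m\le M\\ q\nmid m}}\sum_{n\le N}\sum_{a\le A}\Big|\sum_{b=1}^BK(mn+mab)\D(mn+mab)\Big|.
\]
We have $maB\ll X$, so by Lemma~\ref{restrict} this is
\begin{equation}\label{afterdual}
\ll\frac1A\sum_{x,y\in\F_q}R(x,y)\,\|K_{x,y}\|_{U^s[B]},
\end{equation}
where $R(x,y)$ counts the triples $(m,n,a)$ with $mn\equiv x$ and $ma\equiv y\pmod q$.

Given $y$, there are at most $1+MA/q$ possibilities for the integer $ma$, and each has $O(X^\eta)$ factorisations. Once $m$ is chosen, $n$ is determined modulo $q$. Hence
\[
\sum_{x,y}R(x,y)\le MNA,\qquad \max_{x,y}R(x,y)\ll X^\eta\Big(1+\frac{MA}q\Big)\Big(1+\frac Nq\Big).
\]
By H\"older's inequality and Proposition~\ref{moment}, the quantity in \eqref{afterdual} is
\[
\ll MN\Big(\frac{q\max R}{MNA}\Big)^{1/(2^{s+2}l)}
\ll X^\eta MN\Big(\frac q{MNA}+\frac1{MA}+\frac1N+\frac1q\Big)^{1/(2^{s+2}l)}.
\]
Substituting the size of $A$ gives \eqref{typeIbd}.
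\end{proof}

The Type~II estimate needs only complete sums in one variable.

\begin{prop}\label{typeII}
Let $Y\le X$ and $1\le M\le q/4$, and suppose that $|\alpha_m|,|\beta_n|\le1$. Then
\[
\sum_{M\le m<2M}\sum_{n\le Y/m}\alpha_m\beta_nK(mn)\D(mn)
\ll XM^{-\frac12}+X\Big(\frac{Mq^{1/2}}X+\frac1{q^{1/2}}\Big)^{1/2^{s+1}}\log q.
\]
\end{prop}

\begin{proof}
Put $N=X/M$. By the Cauchy--Schwarz inequality in $n$, the square of the sum is
\begin{equation}\label{cauchy}
\ll MN^2+N\sum_{m_1\ne m_2}\Big|\sum_{n=1}^Bg(n)\D(m_1n)\overline{\D(m_2n)}\Big|,
\end{equation}
where $g(n)=K(m_1n)\overline{K(m_2n)}$ and $B=\lfloor Y/\max(m_1,m_2)\rfloor\le N$. We may assume that $B\ge1$. By Lemma~\ref{restrict}, the inner sum is $O(B\|g\|_{U^s[B]})$.

Expand $\|g\mathbf 1_{[1,B]}\|_{U^s}^{2^s}$ as a sum over $h\in[-B,B]^s$ and over $x$ in an interval depending on $h$. Since $M\le q/4$, we have $q\nmid m_1m_2$ and $m_1\not\equiv\pm m_2\pmod q$. So \eqref{PV} applies to the sum over $x$, with $\gamma_1(x)=cm_1x$, unless $q\mid\omega\cdot h$ for some $\omega\ne0$. There are $O(B^{s-1}(1+B/q))$ such $h$, and each contributes $O(B)$. It follows that
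\[
\big(B\|g\|_{U^s[B]}\big)^{2^s}\ll B^{2^s-1}\Big(1+\frac Bq\Big)q^{\frac12}\log q
\le N^{2^s}\Big(\frac{q^{1/2}}N+\frac1{q^{1/2}}\Big)\log q.
\]
Inserting this in \eqref{cauchy} proves the proposition.
\end{proof}

\section{Dual version of Main Theorem}\label{dualmain}

Theorem~\ref{main} will follow from a correlation estimate that is uniform over all dual functions.

\begin{prop}\label{correlation}
Under the hypotheses of Theorem~\ref{main}, for every dual function $\D$ and every $Y\le X$,
\[
\sum_{n\le Y}f(n)K(n)\D(n)\ll Xq^{-\varepsilon^2/(19\cdot2^s)}.
\]
\end{prop}

\begin{proof}
The case of the primes follows from that of $\Lambda$ by partial summation, with an error $O(X^{1/2})$ from higher prime powers. So let $f=\Lambda$ or $f=\mu$.

Put $J=\lceil4/\varepsilon\rceil$, and let $\mu_0$ be the restriction of $\mu$ to $[1,q^{1/4}]$. Since $X\le q^{J/4}$, Heath-Brown's identity \cite{HB} gives
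\[
\mu=\sum_{j=1}^J(-1)^{j-1}\binom Jj\,\mu_0^{*j}*1^{*(j-1)}\qquad\text{on }[1,X].
\]
Also $\Lambda=\mu*\log$. After a dyadic subdivision, it suffices to treat $O(\log^{2J}X)$ sums of the form
\[
S=\sum_{\substack{n_1\cdots n_v\le Y\\ N_i\le n_i<2N_i}}a_1(n_1)\cdots a_v(n_v)K(n_1\cdots n_v)\D(n_1\cdots n_v),
\]
where
\begin{itemize}
\item $v\le2J$, each $N_i\ge1$, and $N_1\cdots N_v\le X$;
\item each $a_i$ is one of $\mu_0$, $1$ and $\log$;
\item $a_i$ is $1$ or $\log$ whenever $N_i>q^{1/4}$.
\end{itemize}
Let $\eta>0$ be small. Any convolution of some of the $a_i$ is $O(X^\eta)$ on $[1,X]$.

\subsection{One long variable}
Suppose that $N_i>q^{1/4}$ for some $i$. Remove $a_i$ by partial summation, and combine the other variables into one. Apply Proposition~\ref{typeI} with
\[
N=2N_i,\qquad M=X/N_i,\qquad l=\lceil2/\varepsilon\rceil\le\frac9{4\varepsilon}.
\]
By \eqref{range} we have $MN^2\ge q^{1+\varepsilon}$. As $\varepsilon\le\frac14$, each term in the bracket of \eqref{typeIbd} is at most $q^{-\varepsilon/2}$. Therefore
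\begin{equation}\label{case1}
S\ll X^{1+3\eta}q^{-\varepsilon^2/(18\cdot2^s)}.
\end{equation}

\subsection{No long variable}
Suppose that $N_i\le q^{1/4}$ for all $i$. If $N_1\cdots N_v<q^{1/8}$, then \eqref{case1} holds trivially. Otherwise some subproduct of the $N_i$ lies in $[q^{1/8},q^{1/4}]$. Indeed, either a single $N_i$ does, or we may multiply the $N_i$ one at a time until the product first reaches $q^{1/8}$.

Combine these variables into $m$ and the others into $n$. This gives $O(1)$ sums as in Proposition~\ref{typeII}, with $q^{1/8}\le M\ll q^{1/4}$. By \eqref{range} we have $Mq^{1/2}/X\ll q^{-\varepsilon}$. Hence
\[
S\ll X^{1+3\eta}\big(q^{-1/16}+q^{-\varepsilon/2^{s+1}}\big),
\]
which is stronger than \eqref{case1}.

\subsection{Conclusion}
The bound \eqref{case1} now holds for every $S$. Since $X\le q^{1/\varepsilon}$, the proposition follows on taking $\eta$ sufficiently small.
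\end{proof}

\section{Proofs of Main Theorems}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a constant $C$ such that $F=fK\mathbf 1_{[1,X]}/(C\log X)$ is bounded by $1$, and let $\D$ be its dual function. By \eqref{duality} and Proposition~\ref{correlation},
\[
\|F\|_{U^s[X]}^{2^s}\ll q^{-\varepsilon^2/(19\cdot2^s)}.
\]
The theorem follows, because $\log X\ll\log q$. To obtain \eqref{poly}, apply Lemma~\ref{restrict} with $J=0$, and note that multiplication by $e(Q(n))$ preserves the $U^s$ norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
We use the generalised von Neumann inequality of Green and Tao, in the following form (see \cite[Theorem~2.3]{GW}). Let $\ell$ be prime, and let $\phi_1,\ldots,\phi_m$ be affine forms on $\F_\ell^d$ whose linear parts are non-zero and pairwise non-proportional. If $|g_i|\le1$ and $s\ge m$, then
\begin{equation}\label{GVN}
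\Big|\ell^{-d}\sum_{\mathbf n\in\F_\ell^d}\prod_{i=1}^mg_i(\phi_i(\mathbf n))\Big|\le\min_i\|g_i\|_{U^s(\F_\ell)},
\end{equation}
where the norm on $\F_\ell$ is defined with averages.

We may assume that $\varepsilon\le\frac14$. Take $s=t+d$. Choose $X'\asymp X$ with $X'\ge2X$ and $|L_i|\le X'$ on $[-2X,2X]^d$, and choose a prime $\ell\asymp X$ with $\ell>2X'$. Let $g_i(p)=\sym_{\nu_i}(p;q)/(\nu_i+1)$ for primes $p\le X'$, and let $g_i$ vanish elsewhere.

Regard $g_i$ as a function on $\F_\ell$. Since $\ell>2X'$, every cube modulo $\ell$ with vertices in $[1,X']$ is a cube in $\Z$. Thus Theorem~\ref{main}, with $\varepsilon/2$ in place of $\varepsilon$, gives
\[
\min_i\|g_i\|_{U^s(\F_\ell)}\ll q^{-\delta_0},\qquad\delta_0=\frac{\varepsilon^2}{80\cdot4^s}.
\]

Let $1/X\le\rho\le1$, and let $W$ be the convolution of $\mathbf 1_{\Omega\cap\Z^d}$ with the uniform probability measure on $[-\rho X,\rho X]^d\cap\Z^d$. Since $\Omega$ is convex,
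\[
\sum_{\mathbf n}|W(\mathbf n)-\mathbf 1_\Omega(\mathbf n)|\ll\rho X^d.
\]
By the Cauchy--Schwarz inequality and Parseval's identity, $W$ is a linear combination of characters of $\F_\ell^d$ whose coefficients have absolute sum $O(\rho^{-d/2})$.

Each such character is a product of characters of the coordinates $n_j$. If $n_j$ is proportional to the linear part of some $L_i$, we absorb its character into $g_i$, which does not change the $U^s$ norm. Otherwise we add $n_j$ to the system of forms. The enlarged system has at most $s$ members and satisfies the hypothesis of \eqref{GVN} for large $\ell$. Hence the sum in \eqref{weyl} is
\[
\ll X^d\big(\rho+\rho^{-d/2}q^{-\delta_0}\big).
\]
Taking $\rho=q^{-\delta}$ with $\delta=2\delta_0/(d+2)$ proves \eqref{weyl}.

Finally, let $\eta>0$. The indicator function of $I_1\times\cdots\times I_t$ lies between two polynomials in $\cos\theta_1,\ldots,\cos\theta_t$ whose integrals against $\mu_{ST}^{\otimes t}$ differ by at most $\eta$. Each polynomial is its integral plus a finite linear combination of the non-constant harmonics occurring in \eqref{weyl}. The left side of \eqref{count} is therefore
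\[
\Big(\prod_{i=1}^t\mu_{ST}(I_i)+O(\eta)\Big)\#\mathcal P+O_\eta(X^dq^{-\delta}).
\]
Now apply \eqref{GTZ}, let $q\to\infty$, and then let $\eta\to0$.
\end{proof}

\end{document}
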